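\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,enumitem,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\title{Gaussian Chaos Tail Bounds for Trimmed $U$-Statistics and $U$-Processes with Square-Integrable Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a canonical $U$-statistic of any order obeys the tail bound of a Gaussian chaos once a few observations are removed. With probability $1-e^{-t}$, deleting at most $t$ observations brings the statistic within Lata{\l}a's bound. The only assumption is that the kernel is square-integrable. A stable form of this result gives an estimator of $\E f(X_1,\dots,X_d)$ with Gaussian chaos deviations under finite variance, and we show that every term of its error bound is necessary. For order two the bound is attained in polynomial time. A version for $U$-processes is also proved.
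\end{abstract}

\section{Introduction and Motivation}

This paper is about the tails of $U$-statistics
\[
U_n=\sum_{\bi}h_{\bi}(X_{i_1},\dots,X_{i_d})
\]
whose kernels have a finite variance and nothing more. The observations $X_1,\dots,X_n$ are independent, their laws may differ, and the sum runs over $d$-tuples of distinct indices.

A typical example, one of those that motivate \citet{CK}, is the estimation of a quadratic functional of a regression function from i.i.d.\ pairs $(V_i,Y_i)\in\R^p\times\R$. It leads to the kernel
\begin{equation}\label{eq:example}
f\big((v,y),(v',y')\big)=y\,b^{-p}\mathcal K\big((v-v')/b\big)\,y'.
\end{equation}
This kernel is unbounded whenever the response is, and its variance grows as the bandwidth $b$ shrinks. Higher order influence functions \citep{Robins} produce similar kernels of every order. In such problems one wants a bound with the right rate and also the best dependence on the confidence level.

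\paragraph{Canonical kernels and the Gaussian benchmark.}
A kernel is \emph{canonical}, or \emph{degenerate}, if it has mean zero in each argument when the others are fixed. Hoeffding's decomposition reduces general kernels to canonical ones. The limit of a canonical $U$-statistic is a Gaussian chaos. By \citet{Latala}, the size of that chaos at confidence $1-e^{-t}$ is
\begin{equation}\label{eq:Gamma}
\Gamma_t(h):=\sum_{\J}t^{|\J|/2}\|h\|_{\J}.
\end{equation}
The sum is over partitions of $\{1,\dots,d\}$, and the $\|h\|_\J$ are operator-type $L^2$ norms recalled in Section~\ref{sec:stat}. For $d=2$ this is the Hanson--Wright bound $\sqrt t\,\|h\|_2+t\|h\|_{\op}$.

Inequalities for $U_n$ add to $\Gamma_t(h)$ further terms, which involve supremum or Orlicz norms of the kernel and often dominate. Some such terms must be present, since a finite variance gives $U_n$ only polynomial tails. We show that they are all caused by at most $t$ observations.

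\begin{itemize}[leftmargin=*]
\item For every order and every square-integrable canonical kernel, with probability $1-e^{-t}$ one can delete at most $t$ observations so that the remaining $U$-statistic is at most $C_d\Gamma_t(h)$ in absolute value (Theorem~\ref{thm:main}). There are no other terms and no logarithmic factors. Both the bound and the number of deletions are of optimal order.
\item The distribution need not be known. One estimator of $\E f(X_1,\dots,X_d)$ has Gaussian chaos deviations under every law that gives $f$ a finite variance, whatever the degeneracy, even if $t/4$ observations are corrupted (Theorem~\ref{thm:est}). Each term of its error bound is needed by every estimator (Proposition~\ref{prop:lower}).
\end{itemize}

\subsection{Related Literature}

For bounded canonical kernels, the Bernstein inequality of \citet{AG} was sharpened by \citet{GLZ} for $d=2$ and by \citet{Adamczak} for all $d$. \citet{CK} treat second-order statistics and processes with sub-Weibull kernels, and their bounds have five to seven tail regimes. Two-sided estimates for polynomial chaoses are known under regularity conditions on the variables \citep{KL,Meller}, and for Gaussian chaoses in Banach spaces \citep{BMM,Zhao}. In all of these works, exponential tails require much more than two moments.

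Under finite variance, a mean can be estimated with sub-Gaussian deviations \citep{Catoni,LMa}. The closest result for $U$-statistics is due to \citet{JL}. For a canonical kernel $f$, their median-of-means estimator has error of order $(t/n)^{d/2}\|f\|_2$. For general kernels of order two, \citet{LCB} obtain $\sigma_1\sqrt{t/n}+\sigma_2t/n$, where $\sigma_1,\sigma_2$ are the $L^2$ norms of the Hoeffding components. See also \citet{MW} for matrix-valued kernels and \citet{HL} for incomplete statistics. The median-of-means bounds attach the highest power of $t$ to the largest norm in \eqref{eq:Gamma}. They can therefore exceed the Gaussian benchmark by a factor $t^{(d-1)/2}$, as happens for \eqref{eq:example} with a small bandwidth. To our knowledge, the benchmark had not been reached for general kernels of any order $d\ge2$.

Deleting a few coordinates to gain concentration is an idea of \citet{RR}, developed by \citet{JR} for sums of nonnegative terms. For sums of random vectors it appears in the stability theorem of \citet{DKP}. Our proof uses the PAC-Bayesian method, which \citet{CG} applied to heavy-tailed vectors and matrices. In particular, the Gaussian smoothing of test functions below is the device by which \citet{Aden} reproved Lata{\l}a's theorem. We add two ingredients. Smoothing the weights of the observations as well makes a data-dependent deletion of $t$ points cost only $O(t)$ in entropy. Brouwer's fixed point theorem then resolves a circularity: the points to be deleted depend on test functions, which depend on the points already deleted.

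\paragraph{Organization.}
Section~\ref{sec:stat} contains the results on $U$-statistics and on estimation. Section~\ref{sec:proc} treats $U$-processes. The proofs are in Appendices~\ref{app:stat}, \ref{app:est} and~\ref{app:proc}.

\section[Tail Bounds for Trimmed Degenerate U-Statistics]{Tail Bounds for Trimmed Degenerate $U$-Statistics}\label{sec:stat}

Write $[n]=\{1,\dots,n\}$, and let $\mathcal P(I)$ be the set of partitions of $I$. For $I\subseteq[d]$, $i_I\in[n]^I$ and $w\in\R^n$, put $X_{i_I}=(X_{i_j})_{j\in I}$ and $w_{i_I}=\prod_{j\in I}w_{i_j}$. Constants with subscripts depend only on those subscripts.

Replacing $X_i$ by $(i,X_i)$, we may assume that the $X_i$ take values in disjoint spaces $\X_i$. Let $P_i$ be the law of $X_i$, and let $\mu=\sum_iP_i$ on $\X=\bigcup_i\X_i$. The kernels $h_\bi$ then form one function $h$ on $\X^d$, which is zero when two of its arguments lie in the same $\X_i$. We make a single assumption.
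\begin{enumerate}[label=(\textbf{A}),leftmargin=*]
\item\label{A} The kernel $h$ belongs to $L^2(\mu^d)$, and $\int h(x)\,P_i(dx_j)=0$ almost everywhere for all $i\in[n]$ and $j\in[d]$.
\end{enumerate}
The norms in \eqref{eq:Gamma} are
\[
\|h\|_\J:=\sup\Big\{\int h(x)\prod_{J\in\J}\phi_J(x_J)\,d\mu^d:\ \|\phi_J\|_{L^2(\mu^J)}\le1\Big\},\qquad\J\in\mathcal P([d]).
\]
If the $X_i$ have a common law $P$ and $h_\bi=f$ for all $\bi$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:iid}
\|h\|_\J\le n^{d/2}\|f\|_\J,
\end{equation}
where the norms of $f$ are taken with respect to $P$. For weights $w\in\R^n$, let
\[
U_n(w):=\sum_{\bi\in[n]^d}w_\bi\,h(X_\bi).
\]
Thus $U_n(\one_{D^c})$ is the statistic computed without the observations in $D$.

\begin{thm}\label{thm:main}
Assume \ref{A} and let $t\ge1$. With probability at least $1-e^{-t}$, there is a set $D\subseteq[n]$ with $|D|\le t$ such that
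\[
|U_n(\one_{D^c})|\le C_d\sum_{\J\in\mathcal P([d])}t^{|\J|/2}\|h\|_\J .
\]
\end{thm}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

The bound is attained by every symmetric kernel.

\begin{prop}\label{prop:sharp}
Let the $X_i$ be i.i.d.\ and let $h_\bi=f$ for a fixed symmetric canonical $f\in L^2(P^d)$. For every $t\ge1$,
\[
\liminf_{n\to\infty}\P\Big(\min_{|D|\le t}|U_n(\one_{D^c})|\ge c_d\Gamma_t(h)\Big)\ge c_de^{-t}.
\]
\end{prop}
\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

\begin{rem}[The number of deletions]
It is not enough to delete $o(t)$ points, even for $d=1$. Let $B\ge1$, let $m\le t$ be a positive integer, and put $\lambda=m^2/(B^2t)$. Take summands equal to $\pm1$ with probability $\lambda/(2n)$ each and zero otherwise, so that $\Gamma_t=m/B$. For large $n$, the probability that exactly $2m$ summands are nonzero and all of them are positive is at least $\exp\{-Cm\log(2Bt/m)\}$. This exceeds $e^{-t}$ once $m/t$ is small in terms of $B$. On this event, any $m$ deletions leave a sum of at least $B\Gamma_t$.
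\end{rem}

Putting the deleted points back gives an inequality for $U_n$ itself.

\begin{cor}\label{cor:untrimmed}
Assume \ref{A}. Suppose that measurable functions $F_1,\dots,F_d\ge0$ on $\X$ and numbers $\Lambda_{I,\J}$ satisfy
\[
\|h(x_I,\cdot)\|_\J\le\Lambda_{I,\J}\prod_{j\in I}F_j(x_j)\qquad\text{for }\emptyset\ne I\subseteq[d],\ \J\in\mathcal P(I^c),
\]
where the left side is $|h(x)|$ if $I=[d]$. For $t\ge1$, let $F_j^*$ be the sum of the $\lfloor t\rfloor$ largest of $F_j(X_1),\dots,F_j(X_n)$. With probability at least $1-(n+1)^de^{-t}$,
\[
|U_n|\le C_d\Gamma_t(h)+C_d\sum_{I\ne\emptyset}\sum_{\J\in\mathcal P(I^c)}t^{|\J|/2}\Lambda_{I,\J}\prod_{j\in I}F_j^* .
\]
If $\E\exp(F_j(X_i)^\alpha)\le2$ for all $i$, then $F_j^*\le C_\alpha b_\alpha$ with probability at least $1-e^{-t}$, where $b_\alpha:=t^{1/\alpha}+t\log^{1/\alpha}(en)$.
\end{cor}
\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

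\begin{rem}[Comparison with sub-Weibull bounds]
Consider the setting and notation of Theorem~1 of \citet{CK}. Take for $F_1$ the sum of the normalized envelope and the normalized section norm $\|h(x,\cdot)\|_2$, and define $F_2$ in the same way. For $t\ge C\log(en)$, the corollary gives a bound of order
\[
\sqrt t\,\Lambda_{1/2}+t\Lambda_1+\sqrt t\,b_\alpha\Lambda_\alpha+\sqrt t\,b_\beta\Lambda_\beta+b_\alpha b_\beta K_FK_G .
\]
This recovers their five tail regimes in that range, and the corollary extends them to all orders and to heavier tails. Theorem~\ref{thm:main} says that only the first two terms survive trimming.
\end{rem}

The set $D$ in Theorem~\ref{thm:main} depends on the law of the data. To build an estimator, we need to carry out simultaneously the deletions required by two different laws. This is delicate, because removing some observations can make others harmful. We therefore let the requested deletions depend on the deletions made.

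Let $\Delta_t:=\{u\in[0,\infty)^n:\sum_iu_i\le t\}$. A point $u\in\Delta_t$ gives observation $i$ the weight $w_i(u):=(1-u_i)_+$. A \emph{trimming rule of size $\eps$} is a continuous map $\Phi:\Delta_t\to\Delta_{\eps t}$. We say that $u\in\Delta_t$ \emph{obeys} $\Phi$ if $u\ge\Phi(u)$ coordinatewise. A point that obeys a sum of rules obeys each of them. Hence Brouwer's theorem, applied to the sum, shows that
\begin{equation}\label{eq:brouwer}
\text{rules of total size at most one are obeyed by a common point.}
\end{equation}
Let $\E_u$ denote expectation over independent variables $\zeta_i\in\{0,1\}$ with means $w_i(u)$, the data being fixed.

\begin{thm}\label{thm:stable}
Assume \ref{A}, and let $t\ge1$ and $0<\eps\le1$. On an event of probability at least $1-\eps e^{-t}$, there is a trimming rule $\Phi$ of size $\eps$ such that
\[
\big(\E_u\,U_n(\zeta)^2\big)^{1/2}\le C_{d,\eps}\Gamma_t(h)\qquad\text{for every $u$ that obeys $\Phi$.}
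\]
\end{thm}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

\subsection{Estimation under Finite Variance}\label{sec:est}

Let $X_1,\dots,X_n$ be i.i.d.\ with unknown law $P$. We wish to estimate $\theta=\E f(X_1,\dots,X_d)$ for a given kernel $f$, which need not be symmetric or canonical. Hoeffding's decomposition is $f-\theta=\sum_{\emptyset\ne I\subseteq[d]}\pi_If$, where $\pi_If$ is a canonical function of $x_I$. The Gaussian benchmark for the error is
\[
r:=\sum_{\emptyset\ne I\subseteq[d]}\ \sum_{\J\in\mathcal P(I)}r_\J,\qquad r_\J:=\frac{t^{|\J|/2}}{n^{|I|/2}}\,\|\pi_If\|_\J .
\]
With sums over tuples of distinct indices, define
\[
T(u):=\frac{\sum_\bi w_\bi(u)f(X_\bi)}{\sum_\bi w_\bi(u)},\qquad
\widehat\theta:=\inf_{\Phi\text{ of size }1/2}\ \ \max_{u\text{ obeys }\Phi}T(u).
\]
The estimator depends only on $t$ and the array $(f(X_\bi))$. It is a Lipschitz function of this array, and hence measurable.

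\begin{thm}\label{thm:est}
Let $1\le t\le n/2-d$. For every $P$ with $f\in L^2(P^d)$,
\[
\P\big(|\widehat\theta-\theta|\le C_d\,r\big)\ge1-e^{-t}.
\]
This remains true if an adversary who sees the sample replaces up to $t/4$ observations.
\end{thm}
\begin{proof}See Appendix~\ref{app:thmest}.\end{proof}

No term of $r$ can be dropped, even at the price of inflating all the others.

\begin{prop}\label{prop:lower}
Fix $\emptyset\ne I\subseteq[d]$, $\J\in\mathcal P(I)$ and $B>0$. For $t\ge t_0(d,B)$ and $n\ge n_0(d,B,t)$, there is a bounded kernel $f$ for which no estimator $\widetilde\theta$ satisfies
\[
\P\big(|\widetilde\theta-\theta|\le c_d\,r_\J+B(r-r_\J)\big)\ge1-e^{-t}\qquad\text{for all }P.
\]
\end{prop}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

We do not know an efficient algorithm that attains $r$ for $d\ge3$. For $d=2$ it suffices to run on block averages the spectral filter that \citet{AJKSZ} introduced for corrupted random graphs.

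Let $k=2\lceil C_0t\rceil$. Form $k$ row blocks and $k$ column blocks of observations, all disjoint and of size $\lfloor n/(2k)\rfloor$. Let $H_{ab}$ be the average of $f(X_i,X_j)$ over $i$ in row block $a$ and $j$ in column block $b$. Starting from $H$, repeat the following $k/2$ times.
\begin{enumerate}[label=(\roman*)]
\item Let $\bar H$ be the mean entry of the current submatrix. Let $s$ be the top singular value of that submatrix with $\bar H$ subtracted from each entry, and let $x,y$ be corresponding unit singular vectors.
\item Delete one row or column, choosing row $a$ with probability $x_a^2/2$ and column $b$ with probability $y_b^2/2$.
\end{enumerate}
Return $\bar H$ from the round in which $s$ was smallest.

\begin{prop}\label{prop:alg}
There are universal constants $C_0,c>0$ such that, for $d=2$ and $1\le t\le cn$, this estimator satisfies the conclusions of Theorem~\ref{thm:est}.
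\end{prop}
\begin{proof}See Appendix~\ref{app:alg}.\end{proof}

\begin{rem}[The regression example]
In \eqref{eq:example}, assume only that $\E[Y^2|V]\le\sigma^2$ and that $V$ has a density bounded by $B$. Then $\|f\|_2\le\sigma^2B^{1/2}\|\mathcal K\|_2b^{-p/2}$. By Young's inequality, $\|f\|_\op\le\sigma^2B\|\mathcal K\|_1$, and this also bounds the norms of the linear components. The error is therefore at most
\[
C\sigma^2\sqrt t\,\Big(\frac{B\|\mathcal K\|_1}{\sqrt n}+\frac{B^{1/2}\|\mathcal K\|_2}{n\,b^{p/2}}\Big).
\]
This bound is sub-Gaussian for all bandwidths and all $t\le cn$, although the response has only two moments.
\end{rem}

\section[Tail Bounds for Trimmed Degenerate U-Processes]{Tail Bounds for Trimmed Degenerate $U$-Processes}\label{sec:proc}

For a finite class $\mathcal H$ of kernels, the preceding results hold simultaneously with $t+\log|\mathcal H|$ in place of $t$, each kernel having its own deletions. We now allow infinite classes and ask for deletions that serve all kernels at once. As in \citet{CK}, we work with the decoupled process.

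For $j\in[d]$, let $X^j=(X^j_1,\dots,X^j_n)$ be a sample, with all $dn$ observations independent. Define $\mu_j$ from $X^j$ as before. Let $\mathcal H$ be a countable class of canonical kernels in $L^2(\mu_1\otimes\dots\otimes\mu_d)$. For $D=(D_1,\dots,D_d)$ and $I\subseteq[d]$, set
\begin{align*}
\mathcal U_n(h;D)&:=\sum_{i_1\notin D_1,\dots,i_d\notin D_d}h(X^1_{i_1},\dots,X^d_{i_d}),\\
\mathfrak W_I(\mathcal H)&:=\E\sup_{h\in\mathcal H}\ \sup_{\|\phi_j\|_{L^2(\mu_j)}\le1}\Big|\sum_{i_{I^c}}\int h\big(x_I,(X^j_{i_j})_{j\notin I}\big)\prod_{j\in I}\phi_j(x_j)\,\mu_j(dx_j)\Big|.
\end{align*}
Call $D'$ an \emph{extension} of $D$ if $D_j\subseteq D_j'$ and $|D_j'|\le t$ for all $j$.

\begin{thm}\label{thm:proc}
Let $t\ge1$ and $0<\eps\le1$. With probability at least $1-\eps e^{-t}$, there is a $D$ with $|D_j|\le\eps t$ for all $j$ such that every extension $D'$ of $D$ satisfies
\[
\sup_{h\in\mathcal H}|\mathcal U_n(h;D')|\le C_{d,\eps}\sum_{I\subseteq[d]}t^{|I|/2}\,\mathfrak W_I(\mathcal H).
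\]
\end{thm}
\begin{proof}See Appendix~\ref{app:proc}.\end{proof}

For $d=2$, the right side consists of the expected supremum, a term in $\sqrt t$ and a term in $t$. These are the untruncated analogues of the first three terms in Theorem~3 of \citet{CK}. All their other terms disappear, together with their tail and boundedness assumptions. Theorem~\ref{thm:proc} does not replace Theorem~\ref{thm:main}, because for large $d$ its bound involves expected norms of random tensors.

\begin{rem}[Uniform estimation]
\citet{JL} asked for control of robust $U$-processes that goes beyond union bounds. Let $\mathcal F\subseteq L^2(P^d)$ be countable, and take $d$ independent samples of size $n\ge2t$ from $P$. Let $T_f(D')$ be the average of $f$ over the tuples that avoid $D'$. Put $\widetilde\theta(f)=\min_D\max_{D'}T_f(D')$, where $|D_j|\le t/2$ and $D'$ extends $D$. With probability at least $1-e^{-t}$,
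\[
\sup_{f\in\mathcal F}|\widetilde\theta(f)-P^df|\le C_d\sum_{I\ne\emptyset}n^{-|I|}\sum_{I'\subseteq I}t^{|I'|/2}\,\mathfrak W_{I'}(\pi_I\mathcal F).
\]
To see this, apply Theorem~\ref{thm:proc} to each $\pi_I\mathcal F$ with $\eps=2^{-d-1}$, and let $D^*$ be the union of the resulting sets. The choice $D=D^*$ bounds $\widetilde\theta(f)$ from above, and the choice $D'=D\cup D^*$ bounds it from below. For $d=1$, a bound of this form is due to \citet{LMb}.
\end{rem}

\newpage
\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}\Large\bf Appendix\end{center}

Throughout, $\chi(y):=\max\{-1,\min\{1,y\}\}$. It satisfies $|\chi(y)-y|\le y^2$ and $e^{\chi(y)}\le1+y+2y^2$.

\section{Proofs of Results in Section~\ref{sec:stat}}\label{app:stat}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:stable}}\label{app:main}

In this subsection and the next, $C$ depends only on $d$ and $\eps$. Write $\Gamma=\Gamma_t(h)$ and assume $\Gamma>0$. Since $h$ is measurable for a countably generated $\sigma$-field, we may assume that $L^2(\mu)$ is separable. Almost surely, all sections $h(X_{i_I},\cdot)$ are square-integrable and canonical.

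We replace sums over the sample by integrals against $\mu$, one argument at a time. The following notation records the intermediate stages.

\paragraph{States.}
A \emph{state} is a triple $s=(M,\J,E)$. Here $M\subseteq[d]$, $\J$ is a family of disjoint nonempty subsets of $[d]\setminus M$, and $E$ is a subset of $A:=[d]\setminus(M\cup\bigcup\J)$. For $w\in\R^n$, test functions $\phi_J\in L^2(\mu^J)$ and $z\in[0,1]^n$, define
\begin{align*}
g^{w,\phi}_{M,\J}(x_A)&:=\sum_{i_M}w_{i_M}\int h(X_{i_M},x_{\cup\J},x_A)\prod_{J\in\J}\phi_J(x_J)\,\mu^J(dx_J),\\
N_s(w,\phi,z)^2&:=\sum_{i_E}z_{i_E}\big\|g^{w,\phi}_{M,\J}(X_{i_E},\cdot)\big\|^2_{L^2(\mu^{A\setminus E})}.
\end{align*}
So $N_s$ is an $L^2$ norm in the arguments in $A$, taken over the sample in $E$ and over $\mu$ in $A\setminus E$. If $A=\emptyset$, then $N_s=|g^{w,\phi}_{M,\J}|$. Each state is of exactly one of four kinds:
\[
\begin{array}{ll}
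\textit{terminal: } A=M=\emptyset, & \textit{linear: } A=\emptyset,\ M\ne\emptyset,\\
\textit{dual: } A\ne\emptyset,\ E=\emptyset,\qquad & \textit{quadratic: } E\ne\emptyset.
\end{array}
\]
A terminal state has no successors. A dual state has the single successor $(M,\J\cup\{A\},\emptyset)$.

For a linear state let $j=\min M$, and for a quadratic state let $j=\min E$. In both cases put $M_0=M\setminus\{j\}$ and $E_0=E\setminus\{j\}$. The successors are the states
\begin{equation}\label{eq:succ}
(M',\J',E')\quad\text{with}\quad M'\subseteq M_0,\quad\J'\subseteq\J,\quad E'=E_0\cup(M_0\setminus M').
\end{equation}
A linear state has in addition the successors $(M',\J',E'\cup\{j\})$. In all of these successors, the set $A$ contains $j$.

The \emph{rank} $\kappa(s):=4|M|+2|E|+\one\{A\ne\emptyset\}$ lies between $0$ and $4d$. Every successor of $s$ has smaller rank than $s$. For a quadratic state we write $N_s^2=\sum_iz_i\,q_{s,i}$, where
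\[
q_{s,i}(w,\phi,z):=\sum_{i_{E_0}}z_{i_{E_0}}\big\|g^{w,\phi}_{M,\J}(X_i,X_{i_{E_0}},\cdot)\big\|_2^2
\]
and $X_i$ is placed in argument $j$. Both $N_s$ and $q_{s,i}$ are continuous in $(w,\phi,z)$ and nondecreasing in $z$.

All the probability is in the next lemma, which is proved in Appendix~\ref{app:aux}.

\begin{lem}\label{lem:step}
Fix $K\ge e$, and fix $\tau_s>0$ for each linear or quadratic state $s$. On an event of probability at least $1-\eps e^{-t}$, the following holds simultaneously for all such $s$, all $S\subseteq[n]$, all $w$ with $0\le w\le\one_S$ and $\sum_i(1-w_i)\le t$, and all $\phi$ with $\|\phi_J\|_2^2\le t$. Let $\Sigma^2$ be the sum of $N_{s'}(w,\phi,\one_S)^2$ over the successors $s'$ of $s$. Then
\begin{align}
N_s(w,\phi,\one_S)&\le C\big(\tau_st+\Sigma^2/\tau_s\big)&&\text{if $s$ is linear},\label{eq:lin}\\
\sum_{i=1}^n\min\Big\{1,\frac{q_{s,i}(w,\phi,\one_S)}{\tau_s^2}\Big\}&\le\frac{C}{\log K}\Big(t+\frac{K\Sigma^2}{\tau_s^2}\Big)&&\text{if $s$ is quadratic}.\label{eq:quad}
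\end{align}
The constant $C$ does not depend on $K$ or on the $\tau_s$.
\end{lem}

We apply the lemma with $\tau_s=K^{\kappa(s)-1/2}\Gamma/t$, where $K$ will be large in terms of $d$ and $\eps$. Fix a sample in its event. The rest of the argument is deterministic.

\paragraph{Construction of the rule.}
Build a forest whose nodes are labelled by states. The roots carry the states $(M,\emptyset,[d]\setminus M)$ for $M\subseteq[d]$, and the children of a node carry the successors of its state. Since ranks decrease, the number $n_d$ of nodes is finite and depends only on $d$.

Let $L=4d+1$, and for $0\le\kappa\le4d$ put
\[
z^\kappa_i(u):=\min\{1,(L-\kappa-u_i)_+\},\qquad S^\kappa(u):=\{i:u_i<L-\kappa\}.
\]
Then $\sum_i(1-w_i(u))\le t$ on $\Delta_t$, and
\begin{equation}\label{eq:nested}
w(u)\le z^\kappa(u)\le\one_{S^\kappa(u)}\le z^{\kappa'}(u)\qquad\text{for }\kappa'<\kappa .
\end{equation}

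We attach test functions $\phi(u)$ to the nodes, starting from the roots, which need none. A child inherits from its parent the functions of the blocks it keeps. The child of a dual node has one new block $A$, which receives
\[
\phi_A(u):=\frac{t\,g}{\max\{\Gamma,\sqrt t\,\|g\|_2\}},\qquad g=g^{w(u),\phi(u)}_{M,\J}.
\]
By induction, every test function is continuous in $u$ and has squared norm at most $t$.

For a node $v$ with state $s$ and rank $\kappa$, let $N_v(u)$ be the value of $N_s$ at $(w(u),\phi(u),z^\kappa(u))$. If $v$ is quadratic, define $q_{v,i}(u)$ in the same way. Put $b=\eps t/(Ln_d)$ and
\[
a_{v,i}(u):=\min\Big\{1,\frac{q_{v,i}(u)}{\tau_s^2}\Big\},\qquad
\Phi_i(u):=\sum_{v\text{ quadratic}}\frac{L\,b\,a_{v,i}(u)}{\max\{b,\sum_la_{v,l}(u)\}}.
\]
The map $\Phi$ is continuous, and $\sum_i\Phi_i\le Ln_db=\eps t$. So it is a rule of size $\eps$.

\paragraph{Induction over the forest.}
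Let $u$ obey $\Phi$. Put $V_v=N_v(u)$ if $A=\emptyset$, and $V_v=\sqrt t\,N_v(u)$ otherwise. We show by induction on the rank $\kappa$ of $v$ that
\begin{equation}\label{eq:claim}
V_v\le K^\kappa\,\Gamma .
\end{equation}

If $v$ is terminal, then $\J$ is a partition of $[d]$, and $V_v\le t^{|\J|/2}\|h\|_\J\le\Gamma$.

If $v$ is dual, then $V_v=\sqrt t\,\|g\|_2$. Either this is at most $\Gamma$, or it equals $\langle g,\phi_A\rangle$, which is the value of the child. In both cases \eqref{eq:claim} follows.

Now let $v$ be linear or quadratic. Write $\tau=\tau_s$ and use Lemma~\ref{lem:step} with $S=S^\kappa(u)$. Every child has $A\ne\emptyset$, so \eqref{eq:nested} and the induction hypothesis give
\[
\Sigma^2\le CK^{2\kappa-2}\Gamma^2/t=C\tau^2t/K .
\]
If $v$ is linear, then \eqref{eq:lin} gives $V_v\le C\tau t=CK^{\kappa-1/2}\Gamma$. This implies \eqref{eq:claim} for large $K$.

If $v$ is quadratic, then \eqref{eq:quad} and \eqref{eq:nested} give $\sum_ia_{v,i}\le Ct/\log K$, which is at most $b$ for large $K$. Hence $u_i\ge\Phi_i(u)\ge La_{v,i}$. If $z_i^\kappa>0$, then $u_i<L$, so $a_{v,i}<1$ and $q_{v,i}=\tau^2a_{v,i}$. Therefore
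\[
N_v^2=\sum_iz^\kappa_i\,q_{v,i}\le\tau^2b\le\tau^2t,
\]
and $V_v\le\tau t\le K^\kappa\Gamma$. This proves \eqref{eq:claim}.

\paragraph{Conclusion.}
Substitute $\zeta=w+(\zeta-w)$ in $U_n(\zeta)$, where $w=w(u)$, and expand according to the set $M$ of arguments that receive $w$. We have $\mathrm{Var}(\zeta_i)\le w_i\le z_i^\kappa$ for every $\kappa$. So Lemma~\ref{lem:poly}(i) below gives
\[
\E_u\,U_n(\zeta)^2\le C\sum_{v\text{ a root}}N_v(u)^2\le CK^{8d}\Gamma^2 .
\]
This proves Theorem~\ref{thm:stable}.

For Theorem~\ref{thm:main}, take $\eps=1/4$ and a fixed point $u=\Phi(u)$. The set $D=\{i:\zeta_i=0\}$ satisfies $\E_u|D|\le t/4$. By Markov's inequality, each of the events $|D|\le t$ and $U_n(\zeta)^2\le4\E_uU_n(\zeta)^2$ has probability at least $3/4$. Some $\zeta$ lies in both. \qed

\subsection{Auxiliary Lemmas Used in Theorem~\ref{thm:stable}}\label{app:aux}

\begin{lem}\label{lem:poly}
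Let $\eta_1,\dots,\eta_m$ be independent real random variables.
\begin{enumerate}[label=(\roman*)]
\item Suppose the $\eta_i$ are centered. Let $a_\bi$, $\bi\in[m]^k$, be vectors in a Hilbert space that vanish unless $\bi$ has distinct entries. Then $\E\|\sum_\bi a_\bi\eta_\bi\|^2\le k!\sum_\bi\|a_\bi\|^2\prod_l\E\eta_{i_l}^2$.
\item Suppose $\E(\eta_i-\E\eta_i)^4\le4\,\mathrm{Var}(\eta_i)^2<\infty$. Let $F$ be a Hilbert-valued polynomial of degree at most $d$ that is affine in each $\eta_i$. Then $\min\{1,\E\|F\|^2\}\le C_d\,\E\min\{1,\|F\|^2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from orthogonality after grouping the permutations of each tuple.

For real-valued $F$ as in (ii), hypercontractivity gives $\E F^4\le C_d(\E F^2)^2$; see \citet[Section~3]{MOO}. Minkowski's inequality in $L^2$, applied to the sum of the squared coordinates, extends this to Hilbert-valued $F$. By the Paley--Zygmund inequality, $\|F\|^2\ge\E\|F\|^2/2$ with probability at least $c_d$, which gives (ii).
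\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
It suffices to treat test functions in fixed finite-dimensional subspaces $H_J\subseteq L^2(\mu^J)$, with constants that do not depend on the subspaces. Indeed, let the subspaces increase to dense ones. The upper limit of the corresponding events has probability at least $1-\eps e^{-t}$. On it, the inequalities hold for a dense set of $\phi$, and so for all $\phi$ by continuity. Fix a state $s$ and write $\tau=\tau_s$.

\emph{Step 1: smoothing.}
For $a\in[0,1]$, let $\nu_a$ put mass $1/2$ at $0$ and masses $1/4\pm a/8$ at $\pm4$. It has mean $a$ and second moment $8$. It satisfies the moment condition of Lemma~\ref{lem:poly}(ii), because its variance is at least $7$ and its atoms are within $5$ of its mean.

Given $(S,w,\phi)$, let $\rho$ be the law of $\omega=(\xi,\gamma)$ with the following independent coordinates:
\[
\xi_i\sim\nu_{w_i}\ \ (i\in S),\qquad\xi_i=0\ \ (i\notin S),\qquad\gamma_J\sim N(\phi_J,\mathrm{Id}_{H_J})\ \ (J\in\J).
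\]
Let $\rho_0$ be this law for $S=[n]$, $w=\one$ and $\phi=0$. We have $\mathrm{KL}(\nu_a\|\nu_1)\le(1-a)^2/6$, by comparison with the chi-square divergence. Also $\mathrm{KL}(\delta_0\|\nu_1)=\log2$. Hence
\[
\mathrm{KL}(\rho\|\rho_0)\le\sum_i(1-w_i)+\tfrac12\sum_J\|\phi_J\|_2^2\le Ct .
\]

Suppose that $Y(\omega)$ is a function of $\omega$ and the data, with $\E e^{Y(\omega)}\le1$ for each fixed $\omega$. By Fubini's theorem and Markov's inequality, $\log\E_{\rho_0}e^Y\le x$ with probability at least $1-e^{-x}$. Take $x=t+C$. The Donsker--Varadhan inequality then gives
\begin{equation}\label{eq:pac}
\E_\rho Y\le\mathrm{KL}(\rho\|\rho_0)+\log\E_{\rho_0}e^Y\le Ct\qquad\text{for all }(S,w,\phi)\text{ at once.}
\end{equation}
We use at most two functions $Y$ for each state. So the constant in $x$ can be chosen to make the total failure probability at most $\eps e^{-t}$.

\emph{Step 2: the smoothed section.}
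For $x\in\X$, placed in argument $j$, define
\[
f_\omega(x):=\Big(\xi_{i_{E_0}}\,g^{\xi,\gamma}_{M_0,\J}(x,X_{i_{E_0}},\cdot)\Big)_{i_{E_0}}\in\ell^2\big([n]^{E_0};L^2(\mu^{A\setminus E})\big).
\]
For a linear state this is a real number. Recall that $h$ vanishes when two arguments lie in the same $\X_i$. This gives three properties.
\begin{enumerate}[label=(P\arabic*)]
\item For fixed $\omega$, the function $f_\omega$ depends only on those $X_i$ with $\xi_i\ne0$.
\item The value $f_\omega(X_i)$ does not depend on $\xi_i$.
\item The value $f_\omega(X_i)$ is a polynomial in $\omega$ of degree at most $d$, affine in each coordinate.
\end{enumerate}
For the same reason, the two factors in each entry of $f_\omega(x)$ are independent under $\rho$. Thus
\begin{equation}\label{eq:second}
\E_\rho\|f_\omega(x)\|^2=8^{|E_0|}\sum_{i_{E_0}\in S^{E_0}}\E_\rho\big\|g^{\xi,\gamma}_{M_0,\J}(x,X_{i_{E_0}},\cdot)\big\|_2^2 .
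\end{equation}

Substitute $\xi=w+(\xi-w)$ and $\gamma_J=\phi_J+(\gamma_J-\phi_J)$ in $g^{\xi,\gamma}_{M_0,\J}$. Expand according to the arguments $M'\subseteq M_0$ that receive $w$ and the blocks $\J'\subseteq\J$ that receive $\phi$. Apply Lemma~\ref{lem:poly}(i) to the centered weights, which vanish off $S$, and Bessel's inequality to the centered Gaussian vectors. With $E'$ as in \eqref{eq:succ}, we obtain
\[
\E_\rho\|f_\omega(x)\|^2\le C\sum_{M',\J'}\ \sum_{i_{E'}\in S^{E'}}\big\|g^{w,\phi}_{M',\J'}(x,X_{i_{E'}},\cdot)\big\|_2^2 .
\]
Integrating in $x$ produces the successors \eqref{eq:succ}. Summing over $x=X_i$, $i\in S$, produces the additional successors of a linear state. Therefore
\begin{equation}\label{eq:Sigma}
\E_\rho\int\|f_\omega\|^2d\mu\le C\Sigma^2,\qquad\text{and for linear $s$,}\quad\sum_{i\in S}\E_\rho f_\omega(X_i)^2\le C\Sigma^2 .
\end{equation}
Let $p_i=\rho(\xi_i=0)$. It equals $1/2$ on $S$ and $1$ off $S$.

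\emph{Step 3: quadratic states.}
Take
\[
Y(\omega)=(\log K)\sum_{i:\,\xi_i=0}\min\Big\{1,\frac{\|f_\omega(X_i)\|^2}{\tau^2}\Big\}-\frac K{\tau^2}\int\|f_\omega\|^2d\mu .
\]
Fix $\omega$ and condition on the $X_i$ with $\xi_i\ne0$. By (P1), $f_\omega$ is then a fixed function and the summands are independent. Since $K^y\le1+Ky$ on $[0,1]$, we get $\E e^{Y(\omega)}\le1$. Now \eqref{eq:pac}, (P2) and \eqref{eq:Sigma} give
\[
\sum_ip_i\,\E_\rho\min\Big\{1,\frac{\|f_\omega(X_i)\|^2}{\tau^2}\Big\}\le\frac C{\log K}\Big(t+\frac{K\Sigma^2}{\tau^2}\Big).
\]
By (P3) and Lemma~\ref{lem:poly}(ii), we may move $\E_\rho$ inside the minimum at the cost of a constant. Here $M_0=M$ and $\E_\rho g^{\xi,\gamma}_{M,\J}=g^{w,\phi}_{M,\J}$. So \eqref{eq:second} and Jensen's inequality give $\E_\rho\|f_\omega(X_i)\|^2\ge q_{s,i}(w,\phi,\one_S)$. This proves \eqref{eq:quad}.

\emph{Step 4: linear states.}
Take the two functions
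\[
Y^\pm(\omega)=\pm\sum_{i:\,\xi_i=0}\chi\big(f_\omega(X_i)/\tau\big)-\frac2{\tau^2}\int f_\omega^2\,d\mu .
\]
Since $h$ is canonical, $\int f_\omega\,dP_i=0$. Conditioning as in Step~3 and using $e^{\chi(y)}\le1+y+2y^2$, we get $\E e^{Y^\pm(\omega)}\le1$.

Put $e_i=\E_\rho\chi(f_\omega(X_i)/\tau)\in[-1,1]$. By \eqref{eq:pac}, (P2) and \eqref{eq:Sigma},
\[
\Big|\sum_ip_ie_i\Big|\le C(t+\Sigma^2/\tau^2).
\]
Since $|2p_i-w_i|\le2(1-w_i)$, a bound of the same form holds for $|\sum_iw_ie_i|$. Finally,
\[
N_s=\Big|\sum_iw_i\,\E_\rho f_\omega(X_i)\Big|\le\tau\Big|\sum_iw_ie_i\Big|+\frac1\tau\sum_{i\in S}\E_\rho f_\omega(X_i)^2 .
\]
Together with \eqref{eq:Sigma}, this proves \eqref{eq:lin}.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:sharp} and Corollary~\ref{cor:untrimmed}}\label{app:cor}

Let $U_{i_I}(w)=\sum_{i_{I^c}}w_{i_{I^c}}h(X_\bi)$ and $U_{i_I}=U_{i_I}(\one)$. For $I=\emptyset$ this is $U_n$. By inclusion--exclusion,
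\begin{equation}\label{eq:ie}
|U_{i_I}-U_{i_I}(\one_{D^c})|\le\sum_{\emptyset\ne I'\subseteq I^c}\ \sum_{i_{I'}\in D^{I'}}|U_{i_{I\cup I'}}|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume $f\ne0$. We claim that $n^{-d/2}\max_{i_I}|U_{i_I}|\to0$ in $L^2$ for $I\ne\emptyset$. Since $\E\sum_{i_I}U_{i_I}^2\le d!\,n^d\|f\|_2^2$, it suffices to prove this for bounded canonical $f$, which are dense. For these, every summation index must occur at least twice in a nonzero term of $\E U_{i_I}^4$. Hence $\E\sum_{i_I}U_{i_I}^4=O(n^{2d-|I|})$, and the claim follows.

By \eqref{eq:ie}, $n^{-d/2}\min_{|D|\le t}|U_n(\one_{D^c})|$ has the same limit law as $n^{-d/2}|U_n|$. By \citet{RV80}, this is the law of $|G|$, where $G$ is the multiple Wiener--It\^o integral of $f$. The lower tail estimate of \citet{Latala}, in its standard form for such integrals, states that $\P(|G|>c_d\sum_\J t^{|\J|/2}\|f\|_\J)\ge c_de^{-t}$. Now use \eqref{eq:iid}.
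\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:untrimmed}]
Given $X_{i_I}$, the sum $U_{i_I}$ is a canonical $U$-statistic of the other observations. Apply Theorem~\ref{thm:main} to each of these sums with $I\ne[d]$. There are at most $(n+1)^d$ of them. Put $\Lambda_{\emptyset,\J}=\|h\|_\J$. On the intersection of the resulting events,
\[
|U_{i_I}|\le C_d\prod_{j\in I}F_j(X_{i_j})\sum_{I'\supseteq I}\ \sum_{\J\in\mathcal P([d]\setminus I')}t^{|\J|/2}\Lambda_{I',\J}\prod_{j\in I'\setminus I}F_j^* .
\]
This follows by downward induction on $|I|$. For $I=[d]$ it is the hypothesis. For smaller $I$, use \eqref{eq:ie} with the set $D$ supplied for $U_{i_I}$, and note that $\sum_{i\in D}F_j(X_i)\le F_j^*$. The case $I=\emptyset$ is the first assertion.

For the second, let $\eta_i=(F_j(X_i)^\alpha-\log n)_+$. Then $\E e^{\eta_i}\le1+2/n$, so $\sum_i\eta_i\le t+2$ with probability at least $1-e^{-t}$. On this event, the sum of $\eta_i^{1/\alpha}$ over at most $t$ indices is at most $(t+2)^{1/\alpha}$ if $\alpha\le1$, and at most $2t+2$ if $\alpha>1$. Since $F_j(X_i)\le C_\alpha(\log^{1/\alpha}n+\eta_i^{1/\alpha})$, the bound follows.
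\end{proof}

\section{Proofs of Results in Section~\ref{sec:est}}\label{app:est}

\subsection{Proof of Theorem~\ref{thm:est}}\label{app:thmest}

Let $U^I(w)$ be the weighted $U$-statistic of $\pi_If$ on the uncorrupted sample. Apply Theorem~\ref{thm:stable} to each $U^I$ with $\eps=2^{-d-2}$. With probability at least $1-e^{-t}$, all the rules exist. Let $O$ be the set of corrupted indices, and let $\Phi^*$ be the sum of these rules and the constant map $\one_O$. Then $\Phi^*$ is a rule of size $1/2$.

Suppose that $u$ obeys $\Phi^*$. Then $w=w(u)$ vanishes on $O$, so the corruption does not affect $T(u)$. By Hoeffding's decomposition,
\[
\sum_\bi w_\bi\big(f(X_\bi)-\theta\big)=\E_u\sum_\bi\zeta_\bi\big(f(X_\bi)-\theta\big)=\E_u\sum_{I\ne\emptyset}c_I(\zeta)\,U^I(\zeta).
\]
Here $c_I(\zeta)\in[0,n^{d-|I|}]$ counts the ways to complete $|I|$ distinct retained indices to $d$ of them. Also $\sum_\bi w_\bi\ge(n-t-d)^d\ge(n/2)^d$. Theorem~\ref{thm:stable} and \eqref{eq:iid} now give $|T(u)-\theta|\le C_dr$.

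Taking $\Phi=\Phi^*$ in the definition of $\widehat\theta$ shows that $\widehat\theta\le\theta+C_dr$. Conversely, let $\Phi$ be any rule of size $1/2$. By \eqref{eq:brouwer}, some $u$ obeys both $\Phi$ and $\Phi^*$, and this $u$ has $T(u)\ge\theta-C_dr$. Hence $\widehat\theta\ge\theta-C_dr$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Fix $t$ and let $n\to\infty$. For each $J\in\J$, take $m_J$ cells. All of them are \emph{active} if $|J|\ge2$, and only one is active if $|J|=1$. Let $p_J=m_J^{-\max\{|J|-1,1\}}$, and choose $m_J$ so that $n^{|J|}p_J\to t/(4d)$. Put $p=\prod_Jp_J$.

For $\eta\in\{-1,1\}$ we define a random law $P$. Independently for each $J$ and each active cell $a$, draw signs $(\sigma_j(a))_{j\in J}$ uniformly subject to having product $\eta$. Inactive cells get the sign $1$. An observation from $P$ is $(a_j,\sigma_j(a_j))_{j\in I}$, where the $a_j$ are independent, and $a_j$ is uniform on the cells of the block containing $j$.

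Let $k_J(x_J)$ read the $j$th pair of $x_j$ for each $j\in J$. It equals $1$ if these pairs show the same active cell and their signs have product $1$, and it equals $0$ otherwise. Set $f=\prod_{J\in\J}(k_J-p_J)$.

If $\eta=-1$, then every $k_J$ vanishes almost surely. So $|\theta|=p$ and $r=0$.

If $\eta=1$, then $k_J$ is the indicator of a common active cell and has mean $p_J$. So $\theta=0$. To bound the terms of $r$, we use three facts.
\begin{enumerate}[label=(\alph*)]
\item For large $n$, $n^{-|J|/2}\|k_J\|_2\le p_J\sqrt{5d/t}$.
\item If $J'\subsetneq J$ has $l\ge1$ elements, then $\|\pi_{J'}k_J\|_2^2\le\|\E[k_J|X_{J'}]\|_2^2=p_J^2m_J^{l-1}=o(p_J^2n^l)$.
\item As an operator across any nontrivial split of $J$, $k_J$ consists of $m_J$ equal rank-one blocks. So its operator norm is $m_J^{-1/2}\|k_J\|_2$, and that of $\pi_Jk_J$ is no larger.
\end{enumerate}
The projection $\pi_{I'}f$ vanishes unless $I'\subseteq I$ meets every block, in which case it equals $\bigotimes_J\pi_{I'\cap J}k_J$. By (a) and (b), all terms of $r$ with $I'\ne I$ are $o(p)$. By (a), (c) and the multiplicativity of operator norms, so are the terms whose partition splits a block of $\J$. By (a), $r_\J\le(5d)^{d/2}p$, and each strictly coarser partition contributes at most $(5d)^{d/2}p/\sqrt t$. With $c_d=(5d)^{-d/2}/2$, it follows that $c_dr_\J+B(r-r_\J)<p$ once $t$, and then $n$, are large.

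An estimator as in the statement would therefore identify $\eta$ with error probability at most $e^{-t}$ under each of the two mixtures. Let $\mathcal E$ be the event that there is no $J$ and no active cell that occurs in the sample in every coordinate $j\in J$. This event depends only on the cells. On it, the observed signs of active cells are independent and uniform for both values of $\eta$. So the two mixtures agree on $\mathcal E$, and the two error probabilities sum to at least $\P(\mathcal E)$.

For each $J$, condition on all but one of its coordinates. The fraction of cells that the last coordinate must avoid has mean at most $n^{|J|-1}p_J$. By Jensen's inequality,
\[
\P(\mathcal E)\ge\prod_J\big(1-n^{|J|-1}p_J\big)^n\to e^{-t|\J|/(4d)}\ge e^{-t/4}>2e^{-t}.
\]
This is a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:alg}}\label{app:alg}

Write $Q_{ab}=H_{ab}-\theta=F(Z_a,Z_b')$ for the uncorrupted blocks $Z_a$ and $Z_b'$. Hoeffding's decomposition of the block average gives
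\[
k^{-1/2}\|F\|_2+\|F\|_\op\le Cr .
\]

\emph{A submatrix of small norm.}
We first bound the expectation of $\|Q\|_{\infty\to1}=\sup_{\|y\|_\infty\le1}\sum_a|\sum_bQ_{ab}y_b|$, in the spirit of \citet{RV07}. Let $\epsilon_a$ be Rademacher signs. Symmetrization and contraction, first in the $Z_a$ and then in the $Z_b'$, give
\begin{align*}
\E\|Q\|_{\infty\to1}&\le k\,\E\sup_{\|\phi\|_2\le1}\sum_b|\langle\phi,F(\cdot,Z_b')\rangle|+2\,\E\sum_b\Big|\sum_a\epsilon_aQ_{ab}\Big|\\
&\le k^2\|F\|_\op+4k^{3/2}\|F\|_2\le Ck^2r .
\end{align*}
Let $\beta=2^{-10}$. The event $\|Q\|_{\infty\to1}\le2Ck^2r$ has probability at least $1/2$. By concentration for the Hamming distance, with probability at least $1-2e^{-ck}$ the $2k$ blocks differ from a configuration in this event in at most $\beta k/4$ places. Mark these blocks as bad, together with the at most $t/4\le\beta k/4$ corrupted ones. The remaining submatrix $Q'$ has $\|Q'\|_{\infty\to1}\le2Ck^2r$.

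Grothendieck's factorization theorem \citep{Pisier} gives probability vectors $\lambda,\lambda'$ such that, for all $x$ and $y$,
\[
|x^\top Q'y|\le2\|Q'\|_{\infty\to1}\Big(\sum_a\lambda_ax_a^2\Big)^{1/2}\Big(\sum_b\lambda'_by_b^2\Big)^{1/2}.
\]
Following \citet{LLV}, also mark as bad the indices whose weight exceeds $4/(\beta k)$. At most $\beta k$ rows and columns are now bad in total. The good submatrix of $Q$ has operator norm at most $R:=C'kr$.

\emph{The filter.}
In a given round, let $B$ be the centered current matrix. Let $B_G$ be its restriction to the good rows and columns, whose numbers $g,g'$ are at least $k/4$. The entries of $B$ sum to zero, so the sum of the entries of $B_G$ is at most $2s\sqrt\beta\,k$ in absolute value. Since these entries are $Q_{ab}-(\bar H-\theta)$,
\begin{equation}\label{eq:filter}
|\bar H-\theta|\sqrt{gg'}\le R+s/4,\qquad\text{and hence}\qquad\|B_G\|_\op\le2R+s/4 .
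\end{equation}

Let $m$ be the total squared mass of $x$ and $y$ on bad indices. The identities $By=sx$ and $B^\top x=sy$ give $\|B_G\|_\op\ge s(1-3m/2)$. If $s>8R$, then \eqref{eq:filter} forces $m\ge1/3$, so a bad index is deleted with conditional probability at least $1/6$. There are at most $\beta k$ bad indices. By Azuma's inequality, the probability that $s>8R$ in all $k/2$ rounds is therefore at most $e^{-ck}$. Otherwise the selected round has $s\le8R$, and \eqref{eq:filter} gives $|\bar H-\theta|\le12R/k\le Cr$. A large $C_0$ makes the total failure probability at most $e^{-t}$. \qed

\section{Proofs of Results in Section~\ref{sec:proc}}\label{app:proc}

\subsection{Proof of Theorem~\ref{thm:proc}}

There are only finitely many choices of $D$, so it suffices to treat finite classes. We choose $D_d,\dots,D_1$ in turn, with $D_j$ depending only on $X^j,\dots,X^d$.

For $0\le j\le d$ and $I\subseteq[j]$, transform $h$ as follows. Integrate each argument $l\in I$ against $\phi_l\,d\mu_l$, where $\|\phi_l\|_2\le1$. Sum each argument in $[j]\setminus I$ over its whole sample. Sum each argument $l>j$ over the indices outside $D_l'$, where $D_l\subseteq D_l'$ and $|D_l'|\le t$. Let $Z_{j,I}$ be the supremum of the absolute value of the result over $h$, the $\phi_l$ and the $D_l'$. Put
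\[
Y_j:=\E_{X^1,\dots,X^j}\max_{I\subseteq[j]}t^{|I|/2}Z_{j,I}.
\]
Then $Y_d\le\sum_It^{|I|/2}\mathfrak W_I(\mathcal H)$, and $Y_0$ is the quantity to be bounded.

Condition on $X^{j+1},\dots,X^d$ and put $\omega=(X^1,\dots,X^{j-1})$. We can write $Y_{j-1}=\E_\omega\max_{D_j'}\|\sum_{i\notin D_j'}v_i(\omega,X_i^j)\|$, where the norm is given by the remaining maxima and suprema. The $v_i$ are centered given $\omega$, because the kernels are canonical.

Apply Lemma~\ref{lem:vector} below with $\eps/d$ in place of $\eps$. The two terms of its quantity $R$ correspond to $j\notin I$ and $j\in I$, so each is at most $Y_j$. We obtain a set $D_j$ with $Y_{j-1}\le C_{d,\eps}Y_j$, except on an event of probability $\eps e^{-t}/d$. Combining the $d$ steps proves the theorem. \qed

\subsection{Auxiliary Lemma Used in Theorem~\ref{thm:proc}}

\begin{lem}\label{lem:vector}
Let $\omega,X_1,\dots,X_n$ be independent. Let $v_i=v_i(\omega,X_i)$ be square-integrable vectors in a separable Banach space, centered given $\omega$. For $t\ge1$ and $0<\eps\le1$, put
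\[
\sigma(\omega):=\sup_{\|\ell\|\le1}\Big(\sum_i\E_X\ell(v_i)^2\Big)^{1/2}=\sup_{\|\phi\|_{L^2(\mu)}\le1}\Big\|\sum_i\E_X\phi(X_i)v_i\Big\|
\]
and $R:=\E\|\sum_iv_i\|+\sqrt t\,\E\sigma(\omega)$. With probability at least $1-\eps e^{-t}$ over $X$, there is a set $D$ with $|D|\le\eps t$ and
\[
\E_\omega\max_{D'\supseteq D,\ |D'|\le t}\Big\|\sum_{i\notin D'}v_i\Big\|\le C_\eps R .
\]
\end{lem}
\begin{proof}
We may assume $R>0$. For $S\subseteq[n]$, let
\[
\Theta(S):=\E_\omega\sup_{\|\ell\|\le1}\ \max_{S'\subseteq S,\ |S'|\le t}\ \sum_{i\in S'}|\ell(v_i)| .
\]
This set function is monotone and subadditive, and $\Theta(S)$ depends only on $(X_i)_{i\in S}$. Use $|y|\le a+(|y|-a)_+$ and $(|y|-a)_+\le y^2/a$ with $a=\sigma(\omega)/\sqrt t$. Symmetrization and contraction then give $\E\Theta([n])\le4R$. For an integer $q\ge2$, the event $\mathcal A=\{\Theta([n])\le4qR\}$ thus has probability at least $1-1/q$.

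We use Theorem~3.1.1 of \citet{Talagrand}. It states that, except with probability $q^{-k}\P(\mathcal A)^{-q}$, there are $q$ points of $\mathcal A$ such that all but at most $k$ coordinates of $X$ agree with the corresponding coordinate of one of them. Take $k=\eps t$, and let $D$ be the set of exceptional coordinates. Choose $q=q(\eps)$ so that $4q^{-\eps t}\le\eps e^{-t}/2$ for all $t\ge1$. By subadditivity, $\Theta(D^c)\le b:=4q^2R$.

The left side of the desired inequality is at most $b+\E_\omega\|\sum_{i\notin D}v_i\|$. From now on, regard $v_i$ as a function of $X_i$ with values in the space normed by $\E_\omega\|\cdot\|$. Let $\ell$ range over the dual unit ball of that space. Then $\sum_i\E\ell(v_i)^2\le R^2/t$.

Any $\lfloor t\rfloor$ of the numbers $|\ell(v_i)|$, $i\notin D$, sum to at most $b$. So fewer than $\lfloor t\rfloor$ of them exceed $\tau:=2b/t$, and
\[
\sum_{i\notin D}\ell(v_i)\le\sum_{i=1}^n\tau\chi\big(\ell(v_i)/\tau\big)+t\tau+b .
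\]
The sum on the right has mean at most $R^2/(t\tau)\le R$. Let $Z$ be the supremum over $\ell$ of its centered version. Symmetrization and contraction give $\E Z\le4R$. The centered summands are bounded by $2\tau$ and have total variance at most $R^2/t$. Talagrand's inequality in the form of \citet{KR} therefore gives
\[
Z\le2\E Z+C\big(R\sqrt{x/t}+\tau x\big)
\]
with probability at least $1-e^{-x}$. Taking $x=t+\log(2/\eps)$ completes the proof.
\end{proof}

\end{document}
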